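# Teacher-student learning for a binary perceptron with quantum fluctuations beyond the static approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study teacher-student learning for the binary perceptron in a transverse field without the replica method. The existing theory assumes replica symmetry (RS) and the static approximation. We prove RS and obtain the exact free energy and generalisation error, with the full dependence on imaginary time. The result holds for small pattern ratios at any fixed field, and for every pattern ratio in a strong field. It shows that quantum fluctuations can improve generalisation at every temperature. At low temperature, they multiply the initial slope of the teacher-student overlap by $1+\tanh\beta\Gamma$, where $\beta$ is the inverse temperature and $\Gamma$ is the field. The optimal gain is therefore a factor of two, whereas the static approximation predicts an unbounded gain. Finally, for every pattern ratio and positive temperature, we prove that a sufficiently weak field leaves the free energy density exactly classical, so that a phase transition occurs at a nonzero field.

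## I. Introduction

Neural networks often generalise well although their loss functions are far from convex. The binary perceptron is the simplest model in which this can be examined quantitatively. Its storage capacity and learning curves were first computed with the replica method [1–4].

Much of this classical theory has since been proved. The RS formula for random labels holds at small pattern ratios [5, 6], and Bayes-optimal learning is solved [7]. Variational formulas for the free energy at all temperatures were obtained recently [8, 9].

Quantum fluctuations have been proposed as a way to favour flat minima of the loss [10, 11]. Arai, Ohzeki and Tanaka [12] examined their effect on teacher-student learning. They predicted that a moderate transverse field lowers the generalisation error, and that the system freezes to the classical model in a weaker field. Their calculation rests on the replica method, the RS ansatz and the static approximation, which ignores the dependence of the order parameters on imaginary time. They attributed part of the disagreement with their simulations to the last assumption.

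Time-dependent order parameters have been treated in related models. For the quantum perceptron with continuous weights, this was done with replicas [13]. For the quantum Sherrington-Kirkpatrick model, there are proofs of a Parisi formula [14], of the absence of replica order in a strong field [15], and of the failure of the static approximation [16]. Exactly classical behaviour in a weak field is known for the random energy model [17, 18]. These proofs rely on Gaussian energy functions. The quantum perceptron of Ref. [19] is a different model, with classical weights and a periodic readout. To our knowledge, none of the predictions of Ref. [12] has been proved. The difficulty is that the loss is discontinuous while the self-overlap is a function of time.

In this study, we remove all three assumptions in two regions of the phase diagram, for the original model with binary inputs and the error-counting loss. We then prove the enhancement of generalisation and correct its predicted size. We also prove the freezing phenomenon for all pattern ratios and positive temperatures.

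Section II defines the model, and Section III gives its exact solution. Section IV treats the generalisation performance and the weak-field phase. Section V summarises the results and their limits. The proofs are in Appendices A–C.

## II. Binary perceptron with quantum fluctuations

The teacher $w$ and the inputs $x_1,\dots,x_p$ are independent and uniform on $\{\pm1\}^N$. We take $p=\lfloor\alpha N\rfloor$ with $\alpha>0$, and $N$ odd so that no ties occur. With $\Theta$ the step function, the error on one input and the Hamiltonian are

$$
e_x(\sigma)=\Theta\big(-(x\cdot w)(x\cdot\sigma)\big),\qquad
\hat H=E(\hat\sigma^z)-\Gamma\sum_{i=1}^N\hat\sigma_i^x,\qquad E=\sum_{\mu=1}^p e_{x_\mu}. \tag{1}
$$

A gauge transformation lets us set $w=(1,\dots,1)$. For $0<\beta<\infty$, we write

$$Z=\mathrm{Tr}\,e^{-\beta\hat H},\qquad \phi_N(\Gamma)=N^{-1}\mathbb E\ln Z .$$

The free energy density is $-\phi_N/\beta$. The value of $Z$ at $\Gamma=0$ is denoted by $Z_{\rm cl}$. We also use $b=\beta\Gamma$, $\chi=1-e^{-\beta}$ and the Gaussian tail function $H(x)=\int_x^\infty e^{-u^2/2}du/\sqrt{2\pi}$.

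The student $\sigma$ is obtained by measuring the Gibbs state in the computational basis. Its generalisation error $\epsilon_g$ is the probability of misclassifying a new input. If $w\cdot\sigma/N\to m$, then $\epsilon_g\to\pi^{-1}\arccos m$. This is the quantity evaluated in Ref. [12].

Let $\mathbb T=\mathbb R/\beta\mathbb Z$. Let $\omega$ be the measure on paths $\mathbb T\to\{\pm1\}$ that sums over the initial value and gives weight $\Gamma^kdt_1\cdots dt_k$ to an even number of jumps at $t_1<\dots<t_k$. The Dyson expansion gives

$$
Z=\int\omega^{\otimes N}(d\sigma)\prod_{\mu}W_{x_\mu}(\sigma),\qquad
W_x(\sigma)=\exp\Big(-\int_{\mathbb T}e_x(\sigma(t))\,dt\Big). \tag{2}
$$

We write $\langle\cdot\rangle$ for the average over independent paths (replicas) drawn from this weight. At any fixed time, $\sigma(t)$ has the law of the measured student. We call the normalised measure $\omega/(2\cosh b)$ the free law. Its covariance is

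$$
R_0(t)=\frac{\cosh\Gamma(\beta-2t)}{\cosh b}
=1-\frac{(1-e^{-2\Gamma t})(1-e^{-2\Gamma(\beta-t)})}{1+e^{-2b}},\qquad 0\le t\le\beta . \tag{3}
$$

## III. Mean field analysis

The order parameters are two numbers $m,q$ and a function $R(t)$. Their conjugates are $\tilde m,\tilde q$ and an even function $\tilde R(t)$. They are related through a single-spin problem and a single-pattern problem.

For a standard Gaussian variable $z$, the single-spin action is

$$
S_z(\sigma)=(\tilde m+\sqrt{\tilde q}\,z)\int\sigma(t)\,dt+\frac12\iint\big(\tilde R(t-t')-\tilde q\big)\sigma(t)\sigma(t')\,dt\,dt'. \tag{4}
$$

Let $Y(z)=\int e^{S_z}d\omega$, and let $\langle\cdot\rangle_z$ be the corresponding average. The first set of equations is

$$
m=\mathbb E\langle\sigma(0)\rangle_z,\qquad q=\mathbb E\langle\sigma(0)\rangle_z^2,\qquad R(t)=\mathbb E\langle\sigma(0)\sigma(t)\rangle_z. \tag{5}
$$

Next, let $(u_*,y)$ be a centred Gaussian pair with variances $1,q$ and covariance $m$. Let $\eta$ be an independent centred Gaussian process on $\mathbb T$ with covariance $R(t-t')-q$. Put $u(t)=y+\eta(t)$ and $W=\exp(-\int\Theta(-u(t))dt)$, and define

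$$
W_0=\mathbb E_\eta W,\qquad W_1=\mathbb E_\eta[\delta(u(0))W],\qquad W_2(t)=\mathbb E_\eta[\delta(u(0))\delta(u(t))W].
$$

An expectation containing delta functions means the Gaussian density at zero multiplied by the conditional expectation. The second set of equations is

$$
\tilde m=2\alpha\,\mathbb E\Big[\delta(u_*)\frac{W_1}{W_0}\Big],\quad
\tilde q=2\alpha\,\mathbb E\Big[\Theta(u_*)\frac{W_1^2}{W_0^2}\Big],\quad
\tilde R(t)=2\alpha\,\mathbb E\Big[\Theta(u_*)\frac{W_2(t)}{W_0}\Big]. \tag{6}
$$

We look for solutions in the set

$$\mathcal B_K=\Big\{0\le\tilde m,\tilde q\le K,\ \ \tilde R\ge0,\ \ \int\tilde R\le K\beta\Big\},\qquad K=1+\alpha e^{2\beta}.$$

For two replicas, define the overlaps

$$m_N(t)=\frac{w\cdot\sigma^1(t)}N,\qquad q_N(t,t')=\frac{\sigma^1(t)\cdot\sigma^2(t')}N,\qquad R_N(t,t')=\frac{\sigma^1(t)\cdot\sigma^1(t')}N .$$

**Theorem 1.** *Fix $\beta$ and $\Gamma_0>0$. There are thresholds $\alpha_0(\beta,\Gamma_0)>0$ and $\Gamma_+(\alpha,\beta)<\infty$ with the following property. Suppose that either*

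*(i) $\Gamma\ge\Gamma_0$ and $\alpha\le\alpha_0$, or*

*(ii) $\alpha$ is arbitrary and $\Gamma\ge\Gamma_+$.*

*Then Eqs. (5) and (6) have exactly one solution in $\mathcal B_K$, and*

$$
\lim_{N\to\infty}\phi_N=2\alpha\,\mathbb E[\Theta(u_*)\ln W_0]+\mathbb E\ln Y-\beta m\tilde m-\frac\beta2\int R\tilde R\,dt+\frac{\beta^2}2q\tilde q. \tag{7}
$$

*Moreover, for some $c>0$,*

$$
\mathbb E\Big\langle\exp\Big(cN\iint\big[(m_N-m)^2+(q_N-q)^2+(R_N-R(t-t'))^2\big]dt\,dt'\Big)\Big\rangle\le e^{o(N)}. \tag{8}
$$

*In particular, $\epsilon_g\to\pi^{-1}\arccos m$. The same conclusions hold at $\Gamma=0$ for small $\alpha$, with $\tilde R=0$, $W_0=1-\chi H(y/\sqrt{1-q})$ and $W_1=\beta^{-1}\partial_yW_0$.*

Equation (8) states that RS holds. Replacing $R(t)$ and $\tilde R(t)$ by constants for $t\ne0$ turns Eq. (7) into the static formula of Ref. [12], up to a rescaling of the conjugates. The true $R$ is never such a constant. It is continuous with $R(0)=1$, and $R(t)<1$ for $t\ne0$.

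The proof in Appendix A adapts Latała's argument for the Sherrington-Kirkpatrick model [5, Sec. 1.4]. We add patterns at a Poisson rate, as is done for diluted spin glasses [20], so that the loss is never differentiated at finite $N$. The main new ingredient is a second-order bound on the effect of one pattern, in a norm that controls the singularity at short times.

## IV. Generalisation performance and phase diagram

We first consider the beginning of the learning curve. Define $\kappa(\beta,\Gamma)=\lim_{\alpha\to0}m/\alpha$, so that $\epsilon_g=1/2-\kappa\alpha/\pi+o(\alpha)$. A larger $\kappa$ means better generalisation.

**Theorem 2.** *Let $\eta$ be the centred Gaussian process with covariance $R_0$, and let $\ell$ be the fraction of time during which $\eta<0$. Then*

$$
\kappa(\beta,\Gamma)=\sqrt{\frac2\pi}\;\frac{\mathbb E[\eta(0)e^{-\beta\ell}]}{\mathbb E[e^{-\beta\ell}]},\qquad
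\kappa(\beta,0)=\frac2\pi\tanh\frac\beta2 . \tag{9}
$$

*(a) For every $\beta$ and all sufficiently small $\Gamma>0$, we have $\kappa(\beta,\Gamma)>\kappa(\beta,0)$.*

*(b) At fixed $b>0$, the slope $\kappa(\beta,b/\beta)$ is nondecreasing in $\beta$, and*

$$
\lim_{\beta\to\infty}\kappa(\beta,b/\beta)=\frac2\pi(1+\tanh b). \tag{10}
$$

*Hence the supremum of $\kappa$ is $4/\pi$, which is twice its supremum over classical temperatures.*

*(c) In the same limit, the slope given by the static approximation tends to infinity.*

Parts (a) and (b) establish the enhancement predicted in Ref. [12]. Part (b) also shows that it cannot be reproduced by tuning the classical temperature. Part (c) shows that the static formula is wrong already at first order in $\alpha$, by an arbitrarily large factor.

The mechanism is visible in Eq. (9). The stability of a pattern behaves as the position of a quantum harmonic oscillator, and the loss acts as a wall at the origin. The wave function vanishes at a hard wall, which pushes the stability away from the decision boundary. The gain concerns a single measured student. A majority vote over the exact posterior is Bayes-optimal and cannot be improved.

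We now fix $\alpha$ and let the field become weak. Let $P_\Gamma$ be the law of the measured student for a given dataset, and let $D_{\rm KL}$ denote the relative entropy.

**Theorem 3.** *For every $\alpha>0$ and $0<\beta<\infty$, there is $\Gamma_-(\alpha,\beta)>0$ such that, for $0\le\Gamma<\Gamma_-$,*

$$
\phi_N(\Gamma)-\phi_N(0)\to0,\qquad
\frac1N\sum_i\mathbb E\langle\hat\sigma^x_i\rangle\to0,\qquad
\frac1N\mathbb E\,D_{\rm KL}(P_\Gamma\|P_0)\to0. \tag{11}
$$

*For small $\alpha$, the limiting generalisation error in this range is exactly the classical one.*

This theorem needs no assumption on the classical phase. Since $0\le E\le p$, we also have $\phi_N(\Gamma)-\phi_N(0)\ge\ln\cosh\beta\Gamma-\alpha\beta$. Every subsequential limit of this difference therefore vanishes on an interval and is positive for large $\Gamma$. It cannot be analytic, so a phase transition occurs at a nonzero field for all $\alpha$ and $\beta$.

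Theorems 2(a) and 3 together show that the limits $\alpha\to0$ and $\Gamma\to0$ do not commute for the gain. They also show that $\alpha_0$ in Theorem 1 must depend on $\Gamma_0$.

## V. Conclusion

We solved the teacher-student binary perceptron in a transverse field at small pattern ratios and in strong fields, without the replica method or the static approximation. Quantum fluctuations improve the generalisation of the measured student, and the optimal gain in the initial slope is a factor of two. Below a positive field, they have no effect on the free energy density.

The thresholds $\alpha_0$ and $\Gamma_\pm$ were not optimised, and we do not claim that they cover the parameters simulated in Ref. [12]. For general $\alpha$, the window $\Gamma_-\le\Gamma<\Gamma_+$ remains open, as does the order of the transition. Our results concern equilibrium and say nothing about metastable states or annealing times. A numerical solution of Eqs. (5) and (6) would be a natural next step.

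## Appendix A: Derivation of the free energy

In this appendix, $\Gamma\ge\Gamma_0$ and the conjugates lie in $\mathcal B_K$. The constants $c,C,C_1$ depend only on $\beta$, $\Gamma_0$ and an upper bound for $K$. In case (i) we arrange $K\le2$. In case (ii) we take $\Gamma_0=1$.

### 1. Single-spin estimates

Let $I$ consist of a point $*$, representing the teacher, and one copy of $\mathbb T$ for each replica $a=1,2,\dots$. We give $*$ unit mass and each circle its Lebesgue measure. For distinct $i,j\in I$, put $d(i,j)=\min(1,\Gamma\,\mathrm{dist}(i,j))$ if they lie on the same circle, and $d(i,j)=1$ otherwise. For a tuple $\tau$ of distinct points, $d(\tau)$ is the minimum over its pairs.

Draw independent paths $\sigma^a$ from $\langle\cdot\rangle_z$ with a common random $z$. Set $\xi(*)=1$ and $\xi(a,t)=\sigma^a(t)$, and let

$$X=\xi\otimes\xi,\qquad \bar Q=\mathbb EX .$$

The entries of $\bar Q$ are $m$, $q$ and $R$. Since $|S_z|\le C(1+|z|)$, the law of any fixed number of replicas has a density bounded above and below with respect to the free law. The finite submatrices $\bar Q_\tau$ are thus comparable, as quadratic forms, to the free ones. In particular, they are positive definite.

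**Lemma 1.** *For $|\tau|\le4$ and $v\in[-1,1]^\tau$,*

$$
c\,d(i,j)\le1-\bar Q(i,j)^2\le C\,d(i,j),\qquad
v^{T}\bar Q_\tau^{-1}v\le C\Big(1+\sum_{i\ne j\in\tau}\frac{(v_i-v_j)^2}{d(i,j)}\Big). \tag{A1}
$$

*Proof.* By comparability, it suffices to treat the free covariance, which is block diagonal with blocks $1$ and $R_0$. The first claim concerns a $2\times2$ determinant and follows from Eq. (3).

For the second claim, $R_0$ is the reproducing kernel of the squared norm

$$\frac1{4\Gamma\tanh b}\int(g'^2+4\Gamma^2g^2)\,dt .$$

On each circle, the quadratic form is therefore at most this expression for any $g$ that interpolates $v$. Take $g$ linear across gaps shorter than $1/\Gamma$. In longer gaps, let $g$ fall linearly to zero within $1/(2\Gamma)$ of each end. This gives the bound. ∎

For a kernel $A$, put $|A|_\tau=\|\bar Q_\tau^{-1/2}A_\tau\bar Q_\tau^{-1/2}\|_{\rm HS}$. This quantity increases with $\tau$, because restricting $\tau$ compresses the quadratic form. On the teacher and four replicas, we define the Hilbert norm

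$$
\|A\|^2=\iint_{i\ne j}A(i,j)^2\,di\,dj+\int_{d(\tau)<1}d(\tau)^{1/4}|A|_\tau^2\,d\tau, \tag{A2}
$$

where $\tau$ runs over quadruples of distinct points. By Eq. (A1), $\bar Q_\tau^{-1}$ is bounded when $d(\tau)=1$. Hence, if $A$ has zero diagonal, the second integral extended over all quadruples is at most $C\|A\|^2$.

**Lemma 2.** *Let $X_1,\dots,X_N$ be independent copies of $X$. There is $\lambda_0>0$, depending only on $\beta$, $\Gamma_0$ and the bound on $K$, such that*

$$\mathbb E\exp\Big(\lambda_0N\Big\|N^{-1}\sum_nX_n-\bar Q\Big\|^2\Big)=e^{o(N)} .$$

*As $\Gamma\to\infty$, $\lambda_0$ can be taken arbitrarily large, and $m$, $q$ and $\int R^2$ tend to zero, uniformly on $\mathcal B_K$.*

*Proof.* Let $J$ be the total number of jumps of the four paths. The set of times $t$ with $\sigma^a(t)\ne\sigma^a(t+r)$ has measure at most $Jr$. Since $|X|_\tau=\xi_\tau^T\bar Q_\tau^{-1}\xi_\tau$, Eq. (A1) bounds the second term of $\|X\|^2$ by

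$$
\frac C\Gamma+C\int_0^{1/\Gamma}Jr\,(\Gamma r)^{-7/4}dr\le C\Big(\frac1\Gamma+\frac J{\Gamma^2}\Big).
$$

Its mean is at most $C/\Gamma$. The first term of $\|X\|^2$ is bounded. Under the free law, $\mathbb Ee^{kJ}\le\exp(4b(e^k-1))$ for $k\ge0$. Hence $U=X-\bar Q$ satisfies $\mathbb Ee^{L\|U\|^2}\le B(L)<\infty$ for every $L$, uniformly in $\Gamma\ge\Gamma_0$.

Let $X'$ be an independent copy of $X$. In the first component of Eq. (A2), their inner product is $(1+\sum_a\int\sigma^a\sigma'^a)^2-1$. Its second moment is at most $C\int R_0^2\le C/\Gamma$. This moment is the squared Hilbert-Schmidt norm of $\mathbb E[X\otimes X]$ in that component. Combining the two components gives, for every vector $h$,

$$\mathbb E(h,X)^2\le C\Gamma^{-1/2}\|h\|^2 .$$

In particular $\|\bar Q\|^2\le C\Gamma^{-1/2}$, which proves the claim about $m$, $q$ and $R$.

For $\|h\|\le T$, we use $e^x\le1+x+x^2e^{|x|}/2$ and the Cauchy-Schwarz inequality. For $\|h\|>T$, we use $(h,U)\le\|h\|^2/(4L)+L\|U\|^2$. The result is

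$$
\ln\mathbb Ee^{(h,U)}\le\gamma\|h\|^2,\qquad
\gamma=\max\Big\{C_T\Gamma^{-1/4},\ \frac1{4L}+\frac{\ln B(L)}{T^2}\Big\}.
$$

Here $\gamma$ is bounded. It becomes arbitrarily small on choosing $L$, then $T$, then $\Gamma$ large.

By Cramér's theorem in separable Banach spaces [21], the empirical mean $\bar U$ satisfies a large deviation principle whose rate is the Legendre transform of $\ln\mathbb Ee^{(h,U)}$. This rate is at least $\|x\|^2/(4\gamma)$. Varadhan's lemma applies because $N\|\bar U\|^2\le\sum_n\|U_n\|^2$. It gives the claim with $\lambda_0=1/(4\gamma)$. ∎

### 2. Functions of Gaussian signs

Let $S$ be a finite set and let $F:\{\pm1\}^S\to[0,1]$. Put $P(Q)=\mathbb EF(\mathrm{sgn}\,u)$, where $u$ is centred Gaussian with correlation matrix $Q$. The function $P$ is continuous. For positive definite $Q$, Plackett's identity [22] reads

$$
\frac{\partial P}{\partial Q_{ij}}=\mathbb E[\delta(u_i)\delta(u_j)\Delta_i\Delta_jF]
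=\frac{\mathbb E[\Delta_i\Delta_jF\mid u_i=u_j=0]}{2\pi\sqrt{1-Q_{ij}^2}}. \tag{A3}
$$

Here $\Delta_iF$ is the value of $F$ with the $i$th sign $+$ minus its value with that sign $-$.

**Lemma 3.** *The following bounds hold with an absolute constant $C$.*

*(a) $|P(Q)-P(Q')|\le C\sum_{i\ne j}|\arccos Q_{ij}-\arccos Q'_{ij}|$.*

*(b) If $\bar Q$ is positive definite and $A=Q-\bar Q$, then*

$$
|P(Q)-P(\bar Q)-\nabla P(\bar Q)\cdot A|\le C\sum_{i\ne j}\sqrt{1-\bar Q_{ij}^2}\;|A|_{ij}\Big(|A|_{ij}+\sum_{i',j'}|A|_{iji'j'}\Big),
$$

*where the four indices in the last sum are distinct.*

*(c) If $\sigma^j\in\{\pm1\}^N$ and $Q_{ij}=\sigma^i\cdot\sigma^j/N$, then*

$$\big|\mathbb E_xF\big((\mathrm{sgn}\,x\cdot\sigma^j)_{j\in S}\big)-P(Q)\big|\le C|S|^3N^{-1/8}.$$

*Proof.* For (a), integrate Eq. (A3) along the segment from $Q$ to $Q'$, and use continuity in the degenerate case.

For (b), first consider a $2\times2$ covariance matrix $\Sigma$ with correlation $\rho$, and a variation satisfying $-\epsilon\Sigma\preceq\dot\Sigma\preceq\epsilon\Sigma$. Rescale $\Sigma$ to unit diagonal. The diagonal entries of $\dot\Sigma$ in the basis $(1,\pm1)/\sqrt2$ are then $(1\pm\rho)\epsilon_\pm$ with $|\epsilon_\pm|\le\epsilon$. Hence

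$$
|\dot\rho|=\tfrac12(1-\rho^2)|\epsilon_+-\epsilon_-|\le(1-\rho^2)\epsilon. \tag{A4}
$$

In particular, $|A_{ij}|\le(1-\bar Q_{ij}^2)|A|_{ij}$.

Now put $Q_s=\bar Q+sA$ for $0\le s<1$. Then $Q_s\succeq(1-s)\bar Q$ and $1-Q_{s,ij}^2\ge(1-s)(1-\bar Q_{ij}^2)$. Let $\rho$ be the correlation of $u_{i'}$ and $u_{j'}$ conditional on $u_i=u_j=0$. Schur complements are monotone and homogeneous, so Eq. (A4) gives

$$|\dot\rho|\le(1-\rho^2)\frac{|A|_{iji'j'}}{1-s}.$$

We differentiate Eq. (A3) once more in $s$, applying the same identity to the conditional expectation. These estimates bound $|d^2P(Q_s)/ds^2|$ by $(1-s)^{-3/2}$ times the right side of (b). Taylor's formula completes the proof, since $\int_0^1(1-s)^{-1/2}ds<\infty$.

For (c), extend $F$ multilinearly and smooth each sign function on $[-\epsilon,\epsilon]$. By the one-dimensional Berry-Esseen theorem, this costs $C|S|(\epsilon+N^{-1/2})$. Replacing the coordinates of $x$ one at a time by Gaussian variables costs $C|S|^3\epsilon^{-3}N^{-1/2}$. Take $\epsilon=N^{-1/8}$. ∎

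### 3. Adding one pattern

Assume that the parameters solve Eqs. (5) and (6). For replicas of the $N$-spin system, let $Q$ be the average of $\xi\otimes\xi$ over the sites, and let $A=Q-\bar Q$. For a set $B$ of four replicas, let $D_B$ be $\|A\|^2$ computed on those replicas. Put $D=D_{\{1,2,3,4\}}$. Define

$$
\begin{aligned}
L_a(Q)&=\tilde m\int Q(*,(a,t))\,dt+\frac12\iint\tilde R(t-t')\,Q((a,t),(a,t'))\,dt\,dt',\\
L_{aa'}(Q)&=\tilde q\iint Q((a,t),(a',t'))\,dt\,dt',\\
\mathcal L&=\sum_{a\le4}L_a-4L_5+\sum_{a<a'\le4}L_{aa'}-4\sum_{a\le4}L_{a5}+10L_{56}.
\end{aligned}
$$

Note that $\mathcal L(\bar Q)=0$, because $4-4=0$ and $6-16+10=0$.

**Lemma 4.** *Let $\langle\cdot\rangle$ be a probability measure on paths, and let $\langle\cdot\rangle_x$ be the measure reweighted by $W_x$. For a function $f\ge0$ of replicas $1,\dots,4$,*

$$
\alpha\,\mathbb E_x[\langle f\rangle_x-\langle f\rangle]=\langle f\mathcal L(Q)\rangle+\alpha\,\mathcal E(f), \tag{A5}
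$$

$$
\alpha\,\mathbb E_x\ln\langle W_x\rangle=2\alpha\,\mathbb E[\Theta(u_*)\ln W_0]+\big\langle L_1(A)-\tfrac12L_{12}(A)\big\rangle+\alpha\,\mathcal E(1). \tag{A6}
$$

*Here $\mathcal E(f)$ stands for a term bounded by $CN^{-1/8}\langle f\rangle+\sum_Bc_B\langle fD_B\rangle$, with deterministic $c_B\ge0$ and $\sum_Bc_B\le C_1$.*

*Proof.* Write $W^a=W_x(\sigma^a)$. For $n\in\{0,4\}$, put

$$G_{n,k}=\prod_{a\le n}W^a\prod_{a=n+1}^{n+k}(1-W^a).$$

Since $0\le1-W_x\le\chi<1$,

$$
\langle f\rangle_x=\sum_{k\ge0}\binom{k+3}3\langle fG_{4,k}\rangle,\qquad
\ln\langle W_x\rangle=-\sum_{k\ge1}\frac1k\langle G_{0,k}\rangle . \tag{A7}
$$

By the symmetry $x\to-x$, we may insert the factor $2\Theta(x\cdot w)$. On the event $x\cdot w>0$,

$$W^a=\mathbb E_\Pi\prod_{t\in\Pi^a}\Theta(x\cdot\sigma^a(t)),$$

where the $\Pi^a$ are independent Poisson processes of unit rate on $\mathbb T$. Thus $\mathbb E_xG_{n,k}=2\,\mathbb E_\Pi\mathbb E_xF_\Pi$. Here $F_\Pi$ is a $\{0,1\}$-valued function of the signs on $S=\{*\}\cup\bigcup_a\Pi^a$. It vanishes identically unless the last $k$ processes are all nonempty, which has probability $\chi^k$.

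We apply Lemma 3(c) and then Lemma 3(b). The first error has mean at most $C(k+1)^3\chi^kN^{-1/8}$. For the second, the Mecke formula [23] converts sums over tuples of Poisson points into integrals, with those points inserted into the processes. At most four processes receive a point, so a factor $\chi^{k-4}$ survives. By Eq. (A1), it remains to bound, for each set $B\subset\{1,\dots,k+4\}$ of four replicas,

$$
\iint d(i,j)^{1/2}|A|_{ij}^2\,di\,dj\qquad\text{and}\qquad\int d(i,j)^{1/2}|A|_{ij}|A|_\tau\,d\tau,\quad\tau=(i,j,i',j').
$$

For the first integral, add points $i',j'$ on two unused circles. Then $d(\tau)=d(i,j)$ and $|A|_{ij}\le|A|_\tau$, so the integral is at most $CD_B$.

For the second, we have $\iint d(\tau)^{-1/4}di'dj'\le Cd(i,j)^{-1/4}$. The Cauchy-Schwarz inequality bounds it by

$$
C\Big(\iint d(i,j)^{3/4}|A|_{ij}^2\Big)^{1/2}\Big(\int d(\tau)^{1/4}|A|_\tau^2\Big)^{1/2}\le CD_B .
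$$

The factor $\chi^k$ makes all these errors summable in Eq. (A7).

We now identify the constant and linear terms. Under $\bar Q$, the Gaussian fields are $u_*$ and $y+\eta^a(t)$, with independent $\eta^a$. The constant term is therefore $2\mathbb E[\Theta(u_*)G_{n,k}]$ with every $W^a$ set to $W_0$. By Eq. (A3) and the Mecke formula, the linear term integrates $A$ over unordered pairs of points, with the coefficients

$$
\begin{array}{ll}
2\mathbb E[\delta(u_*)W_1\,\partial_aG_{n,k}]&\text{for }\{*,(a,t)\},\\[2pt]
2\mathbb E[\Theta(u_*)W_2(t-t')\,\partial_aG_{n,k}]&\text{for }\{(a,t),(a,t')\},\\[2pt]
2\mathbb E[\Theta(u_*)W_1^2\,\partial_a\partial_{a'}G_{n,k}]&\text{for }\{(a,t),(a',t')\},\ a\ne a'.
\end{array}
$$

Here $\partial_a=\partial/\partial W^a$, evaluated with all arguments equal to $W_0$.

For $n=4$, we sum over $k$ using $\sum_k\binom{k+3}3(1-W_0)^k=W_0^{-4}$ and the exchangeability of the replicas $a>4$. The constant terms sum to one. The first derivatives give $1/W_0$ for each $a\le4$, and $-4/W_0$ in total for the other replicas. The second derivatives give $1/W_0^2$, $-4/W_0^2$ and $10/W_0^2$ for pairs with two, one and no members among the first four. By Eq. (6), $\alpha$ times the linear term is $\langle f\mathcal L(A)\rangle=\langle f\mathcal L(Q)\rangle$.

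For $n=0$, the same calculation with $\ln W_0$ gives Eq. (A6). ∎

### 4. Existence of a solution

Since $W\le1$ and $W_0\ge e^{-\beta}$, the right sides of Eq. (6) are nonnegative and at most

$$
\frac{\alpha e^{\beta}}{\pi\sqrt{1-m^2}},\qquad\frac{\alpha e^{2\beta}}{\pi\sqrt{1-q^2}},\qquad\frac{\alpha e^{\beta}}{\pi\sqrt{1-R(t)^2}}. \tag{A8}
$$

In case (i), Lemma 1 shows that these are $O(\alpha)$, the last one in $L^1$. In case (ii), Lemma 1 bounds $(1-R^2)^{-1/2}$ in $L^{3/2}$. Lemma 2 then gives $m,q\to0$ and $\int(1-R^2)^{-1/2}\to\beta$ as $\Gamma\to\infty$. In both cases, the composition of Eqs. (5) and (6) maps the closed convex set $\mathcal B_K\subset\mathbb R^2\times L^1$ into itself.

The map (5) is continuous into $\mathbb R^2\times C(\mathbb T)$. Its image is relatively compact, because

$$|R(t)-R(t')|\le1-R(t-t')\le C\Gamma|t-t'| .$$

On the closure of this image, the submatrices $\bar Q_\tau$ remain positive definite and Eq. (A1) still holds. Expand $1/W_0$ in powers of $1-W_0$ and use the Poisson representation. This writes Eq. (6) as a dominated series of averages of expressions of the form (A3), so the map (6) is continuous there. Schauder's theorem gives a solution.

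### 5. Interpolation

Fix any solution in $\mathcal B_K$. For $s\in[0,1]$, consider the system with a Poisson number of patterns of mean $s\alpha N$. At each site, add the action (4) with the conjugates multiplied by $1-s$ and with an independent variable $z_i$. Write $Z_s$ for its partition function and $\nu_s=\mathbb E\langle\cdot\rangle_s$.

Let $f=e^{\lambda ND}$ with $\lambda\ge0$. All the expectations below are finite, because $ND$ is at most a constant times $N$ plus the number of jumps.

The derivative of $\nu_s(f)$ in $s$ has two parts. The patterns contribute $N$ times the mean of Eq. (A5). By Gaussian integration by parts, the single-site actions contribute $-N\nu_s(f\mathcal L(Q))$. In this calculation, the term $-\tilde q$ in Eq. (4) cancels the diagonal terms. The linear terms of the two parts thus cancel.

The variables $D_B$ and $D$ have the same law under $\nu_s$. Hölder's inequality, applied to each term of the exponential series, gives $\nu_s(fD_B)\le\nu_s(fD)$. Therefore

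$$
\frac{d}{ds}\nu_s(f)\le C_1\alpha N\nu_s(fD)+C\alpha N^{7/8}\nu_s(f). \tag{A9}
$$

By Lemma 2, we can choose $\alpha_0$ and $\Gamma_+$ so that $2C_1\alpha\le\lambda_0$. Take $\lambda=\lambda_0-C_1\alpha s$. Its derivative cancels the first term of Eq. (A9). At $s=0$, the sites are independent and Lemma 2 applies. Gronwall's inequality gives

$$
\sup_s\nu_s\big(e^{\lambda_0ND/2}\big)\le e^{o(N)},\qquad\text{hence}\qquad\sup_s\nu_s(D)\to0. \tag{A10}
$$

At $s=1$, the number of patterns equals $p$ with probability at least of order $N^{-1/2}$. This proves Eq. (8). Invariance under time translations gives the convergence of $m_N(t)$ at each fixed time. Equation (8) also determines $m$, $q$ and $R$, so the solution is unique.

Finally, Eqs. (A6) and (A10) give, uniformly in $s$,

$$
\begin{aligned}
\frac1N\frac d{ds}\mathbb E\ln Z_s&=\alpha\,\mathbb E\ln\langle W_x\rangle_s-\nu_s\big(L_1(Q)-\tfrac12L_{12}(Q)\big)\\
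&=2\alpha\,\mathbb E[\Theta(u_*)\ln W_0]-L_1(\bar Q)+\tfrac12L_{12}(\bar Q)+o(1).
\end{aligned}
$$

We integrate from $N^{-1}\mathbb E\ln Z_0=\mathbb E\ln Y$. One pattern changes $\ln Z$ by at most $\beta$, so the Poisson number can be replaced by $p$. This proves Eq. (7).

At $\Gamma=0$, collapse each circle to a point that belongs to $S$ with probability $\chi$. Then $d\equiv1$, the free covariance is the identity, and the terms containing $\tilde R$ are absent. The same proof applies with the stated $W_0$ and $W_1$. ∎

## Appendix B: Derivation of the learning curve

As $\alpha\to0$, the conjugates are $O(\alpha)$ by Eq. (A8). Hence $(m,q,R)\to(0,0,R_0)$. The continuity of Eq. (6) gives $\tilde m/\alpha\to\sqrt{2/\pi}\,W_1/W_0$, evaluated at $y=0$ and $R=R_0$.

In Eq. (5), $m$ vanishes at $\tilde m=0$ by symmetry, and $\partial m/\partial\tilde m=\int(R-q)\,dt\to\int R_0$. Gaussian integration by parts in the Poisson representation gives $\mathbb E[\eta(0)W]=W_1\int R_0$. This proves the first formula in Eq. (9). The classical case follows in the same way from the explicit $W_0$.

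*Proof of (a).* Strong convexity gives, for $0\le\ell\le1$,

$$
e^{-\beta\ell}\le1-\chi\ell-c_\beta\,\ell(1-\ell),\qquad c_\beta=\tfrac12\beta^2e^{-\beta}. \tag{B1}
$$

We have $\mathbb E\ell=1/2$. By Eq. (3), for small $b$,

$$\mathbb E[\ell(1-\ell)]=\frac1{2\pi\beta}\int\arccos R_0(t)\,dt\ge cb .$$

The denominator in Eq. (9) is therefore at most $1-\chi/2-c'b$.

By stationarity, we may replace $\eta(0)$ in the numerator by the time average $\bar\eta$. Its variance is $\bar R=\tanh b/b=1-O(b^2)$. It is independent of $\zeta=\eta-\bar\eta$, which has variance $1-\bar R$. Moreover,

$$
\mathbb E\Big[|\bar\eta|\,\big|e^{-\beta\ell}-e^{-\beta\Theta(-\bar\eta)}\big|\Big]\le\beta\,\mathbb E\big[|\bar\eta|\,1\{|\bar\eta|\le|\zeta(0)|\}\big]=O(b^2).
$$

The numerator is thus $\chi/\sqrt{2\pi}+O(b^2)$. Hence $\kappa(\beta,\Gamma)\ge\kappa(\beta,0)+c''b$ for small $b$.

*Proof of (b).* The law of $(\eta(0),\ell)$ depends only on $b$. The process $\eta$ is the position of a thermal harmonic oscillator of frequency $2\Gamma$ and unit variance.

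After discretising time, $\eta$ is a Gaussian ring with ferromagnetic nearest-neighbour couplings, and $e^{-\beta\ell}$ is a product of single-site weights. Both $\eta(0)$ and $-\ell$ are increasing functions. The FKG inequality [24] makes their covariance under the reweighted law nonnegative, and this passes to the continuum limit. At fixed $b$, this covariance is $\sqrt{\pi/2}\,\partial_\beta\kappa$, which proves monotonicity.

As $\beta\to\infty$, the weight $e^{-\beta\ell}$ tends to the indicator that $\eta$ never becomes negative. The thermal kernel of the oscillator is given by Mehler's formula,

$$
k(x,x')\propto\exp\Big(-\frac{(x+x')^2}8-\frac{(x-x')^2}{8\tanh^2b}\Big).
$$

By reflection, the conditional density of $\eta(0)$ is proportional to $k(x,x)-k(x,-x)$ on $x>0$. Its mean is

$$
\frac{1-\tanh^2b}{\sqrt{\pi/2}\,(1-\tanh b)}=\sqrt{\frac2\pi}\,(1+\tanh b).
$$

This proves Eq. (10).

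*Proof of (c).* At $\alpha=0$, the static equations of Ref. [12] give $m=q=0$ and $R=\bar R$. The pattern weight is then $\exp[-\beta H((y+\sqrt{\bar R}z)/\sqrt{1-\bar R})]$, with $z$ standard Gaussian. The same first-order expansion gives

$$
\kappa_{\rm static}=\sqrt{\frac{2\bar R}\pi}\;\frac{\mathbb E[z\,e^{-\beta H(\gamma z)}]}{\mathbb E[e^{-\beta H(\gamma z)}]},\qquad\gamma=\sqrt{\frac{\bar R}{1-\bar R}}.
$$

The function $H$ is strictly decreasing. For every $L$, the contribution of $z\le L$ is therefore exponentially small in $\beta$ relative to that of $z\ge L+1$. Hence $\kappa_{\rm static}\to\infty$. ∎

## Appendix C: Freezing in a weak transverse field

Here constants depend on $\alpha$ and $\beta$. We choose small constants in the order $\delta,c_1,\delta',\rho,\Gamma_-$. Constant paths give $Z\ge Z_{\rm cl}$, and the teacher gives $Z_{\rm cl}\ge1$. We only need an upper bound on $Z$.

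Let $\theta(\sigma,\sigma')=\arccos(\sigma\cdot\sigma'/N)$, which is a metric. At Hamming distance $k$, it lies between $2\sqrt{k/N}$ and $\pi\sqrt{k/N}$. By Lemma 3(c), two configurations disagree on a random input with probability $\theta/\pi+o(1)$, uniformly. For a path, define

$$
r=\frac1\beta\int\theta(\sigma(0),\sigma(t))\,dt,\qquad\bar r=\frac1{\beta^2}\iint\theta(\sigma(t),\sigma(t'))\,dt\,dt'.
$$

### 1. Reduction of the path integral

For any starting point $\sigma_0$ and any $\gamma\ge b$, we claim that

$$
\int_{\sigma(0)=\sigma_0}e^{-\gamma Nr}\,d\omega^{\otimes N}\le e^{b\sqrt N}. \tag{C1}
$$

The left side is a diagonal element of $\exp(b\sum_i\hat\sigma^x_i-\gamma N\theta(\sigma_0,\cdot))$. On states that depend only on the distance $k$ from $\sigma_0$, the exponent is a tridiagonal matrix. In row $k$, its diagonal entry is at most $-2\gamma\sqrt{kN}$. The off-diagonal entries in that row sum to at most $b(2\sqrt{kN}+\sqrt N)$. Its top eigenvalue is thus at most $b\sqrt N$, which proves Eq. (C1).

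For a fixed history of flips, Jensen's inequality gives $\sum_{\sigma(0)}e^{-\int E(\sigma(t))dt}\le Z_{\rm cl}$. The histories with more than $\rho N$ jumps have total weight at most $\sum_{k>\rho N}(bN)^k/k!$. This is at most one when $b\le\rho/e$.

For any path, Markov's inequality shows that at least half of the choices of time origin satisfy $r\le2\bar r$. The weight in Eq. (2) is invariant under time translations. Hence

$$
Z\le Z_{\rm cl}+2Z_{\rm near}+2Z_{\rm far}. \tag{C2}
$$

Both new terms are restricted to paths with at most $\rho N$ jumps and $r\le2\bar r$. A path is *near* if $\sigma(0)$ is within Hamming distance $\delta N$ of $w$ or $-w$, and *far* otherwise.

### 2. Near paths

Let $g=\beta^{-1}\int\theta(w,\sigma(t))dt$. Equation (B1) gives $\mathbb E_xW_x\le1-\chi g/\pi+o(1)$. The triangle inequality gives $r\le2\bar r\le4g$ and $\theta(w,\sigma(0))\le g+r\le5g$. Thus

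$$g\ge\frac{\theta(w,\sigma(0))}{10}+\frac r8 .$$

For small $\Gamma$, Eq. (C1) then yields

$$
\mathbb EZ_{\rm near}\le e^{o(N)}\sum_{\sigma_0\ \rm near}\exp\Big(-\frac{\alpha\chi N}{10\pi}\theta(w,\sigma_0)\Big).
$$

The binary entropy satisfies $H_2(d)=o(\sqrt d)$ as $d\to0$. For small $\delta$, the sum is therefore at most $2(N+1)$, and $\mathbb EZ_{\rm near}\le e^{o(N)}$. This fixes $\delta$.

### 3. Two properties of the classical energy

Let $\Omega$ be the set of configurations at distance at least $\delta N/2$ from $w$. Put $Z_\Omega(\beta)=\sum_{\sigma\in\Omega}e^{-\beta E(\sigma)}$.

Change $\beta$ to $2\beta$ for one pattern at a time. Each step lowers $\ln Z_\Omega$ by at least $(e^{-\beta}-e^{-2\beta})\langle e_x\rangle$, where the average is taken without that pattern. The mean of this quantity is at least a positive constant. By the bounded differences inequality, $Z_\Omega(2\beta)\le e^{-4c_1N}Z_\Omega(\beta)$ for some $c_1>0$, except with exponentially small probability. Since $Z_{\rm cl}\ge\max(1,Z_\Omega(\beta))$, it follows that

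$$
\max_{\sigma\in\Omega}e^{-\beta E(\sigma)}\le e^{-2c_1N}Z_{\rm cl}. \tag{C3}
$$

Next, for small $\rho$, any two configurations within distance $\rho N$ disagree on at most $c_1N/(2\beta)$ patterns. By a union bound, this fails with probability at most $4^N2^p(\sqrt\rho+o(1))^{c_1N/(2\beta)}$, which is exponentially small.

### 4. Far paths

Let $\mathcal F$ consist of the far paths and all constant paths. Put $V_x=e^{-\beta e_x(\sigma(0))}$ and $c_2=c_\beta e^{-\beta}/(8\pi)$. For $0\le k\le p$, define

$$
Z^{(k)}=\int_{\mathcal F}e^{-c_2(p-k)r}\prod_{\mu\le k}W_{x_\mu}\prod_{\mu>k}V_{x_\mu}\;d\omega^{\otimes N}.
$$

Then $Z^{(p)}\ge\max(Z_{\rm far},Z_{\rm cl})$. For small $\Gamma$, Eq. (C1) gives $Z^{(0)}\le e^{b\sqrt N}Z_{\rm cl}$. We show that $\mathbb E\ln(Z^{(k)}/Z^{(k-1)})\le o(1)$, uniformly in $k$.

Let $\langle\cdot\rangle$ be the measure of $Z^{(k)}$ with the factor of pattern $x=x_k$ removed. Its normalisation is at least $Z_{\rm cl}$.

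This measure is spread out. Choose $\delta'\le\delta/2$ with $H_2(\delta')\le c_1/2$, and require $b\le c_1/2$. For a far path $\sigma^1$, the two balls of radius $\delta'N$ around $\pm\sigma^1(0)$ lie in $\Omega$. Outside an event of exponentially small probability, the two properties above bound the mass of the paths starting in these balls by

$$
2e^{NH_2(\delta')}\cdot e^{bN}\cdot e^{\beta+c_1N/2}\cdot e^{-2c_1N}\le Ce^{-c_1N/2}. \tag{C4}
$$

The four factors bound the number of starting points, the weight of the flip histories, the change from the classical weight, and the ratio in Eq. (C3).

Now let $\ell=\beta^{-1}\int e_x(\sigma(t))dt$. Jensen's inequality, $\ln u\le u-1$ and Eq. (B1) give

$$
\begin{aligned}
\ln\frac{Z^{(k)}}{Z^{(k-1)}}&\le\frac{\langle W_x-V_x\rangle}{\langle V_x\rangle}+c_2e^\beta\langle r\rangle\\
&\le-\chi\frac{\langle\ell-e_x(\sigma(0))\rangle}{\langle V_x\rangle}-c_\beta\langle\ell(1-\ell)\rangle+c_2e^\beta\langle r\rangle .
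\end{aligned} \tag{C5}
$$

We have $\mathbb E_x[\ell(1-\ell)]=\bar r/(2\pi)+o(1)\ge r/(4\pi)+o(1)$. The last two terms therefore have mean at most $-c_\beta\langle r\rangle/(8\pi)+o(1)$.

For the first term, expand $1/\langle V_x\rangle=\sum_{j\ge0}\chi^j\langle e_x(\sigma(0))\rangle^j$. The $j$th term involves

$$
\mathbb E_x\Big[\big(e_x(\sigma^1(t))-e_x(\sigma^1(0))\big)\prod_{a=2}^{j+1}e_x(\sigma^a(0))\Big].
$$

By Lemma 3(a) and (c), its modulus is at most

$$
C\sum_{\sigma'}\big|\theta(\sigma^1(t),\sigma')-\theta(\sigma^1(0),\sigma')\big|+C(j+2)^3N^{-1/8},
$$

where $\sigma'$ runs over $w,\sigma^2(0),\dots,\sigma^{j+1}(0)$. The sum vanishes if $\sigma^1$ is constant.

Otherwise $\sigma^1$ is far. By Eq. (C4), each $\sigma'$ then lies at distance at least $\delta'N$ from $\pm\sigma^1(0)$, except with exponentially small probability. Take $\rho\le\delta'/2$. The relevant overlaps stay in $[-1+\delta',1-\delta']$, where $\arccos$ is Lipschitz. Each summand is thus at most $C/N$ times the Hamming distance between $\sigma^1(t)$ and $\sigma^1(0)$. This is at most $C\sqrt\rho\,\theta(\sigma^1(0),\sigma^1(t))$.

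Summing over $j$ and integrating over $t$, we obtain

$$
\mathbb E\ln\frac{Z^{(k)}}{Z^{(k-1)}}\le\Big(C\sqrt\rho-\frac{c_\beta}{8\pi}\Big)\mathbb E\langle r\rangle+o(1)\le o(1)
$$

for small $\rho$, since $C$ does not depend on $\rho$. Hence $\mathbb E\ln Z^{(p)}\le\mathbb E\ln Z_{\rm cl}+o(N)$.

Equation (C2) gives $Z\le Z^{(p)}(3+2Z_{\rm near})$. Together with the bound on near paths, this proves the first limit in Eq. (11) for all $\Gamma\le\Gamma_-$.

### 5. Magnetisation and measured student

The function $\phi_N(\Gamma)$ is convex and nondecreasing. Its derivative is $\beta N^{-1}\sum_i\mathbb E\langle\hat\sigma_i^x\rangle$. The second limit in Eq. (11) follows for $\Gamma<\Gamma_-$.

The von Neumann entropy of the Gibbs state is at most the Shannon entropy of $P_\Gamma$. Therefore

$$
\ln Z\le\ln Z_{\rm cl}-D_{\rm KL}(P_\Gamma\|P_0)+b\sum_i\langle\hat\sigma_i^x\rangle .
$$

Since $Z\ge Z_{\rm cl}$, this gives the third limit.

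For small $\alpha$, let $\mathcal A$ be the event that the overlap deviates from its classical value by a fixed amount. By Theorem 1 at $\Gamma=0$, $P_0(\mathcal A)$ is exponentially small with high probability. The entropy inequality

$$P_\Gamma(\mathcal A)\le\frac{D_{\rm KL}(P_\Gamma\|P_0)+\ln2}{\ln(1/P_0(\mathcal A))}$$

shows that $P_\Gamma(\mathcal A)\to0$ in probability. The generalisation error thus has its classical limit. ∎
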